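\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{Weighted Hardy--Littlewood--Sobolev systems of real order:\\ entire solutions and a critical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a radial semilinear system of arbitrary real orders in $(1,n)$ has a bounded entire solution whenever an associated problem on balls has none. No Lipschitz condition or quantitative non-degeneracy is needed. Together with recent results, this shows that the critical hyperbola is the exact existence threshold for the weighted Hardy--Littlewood--Sobolev system of every order $1\le\gamma<n$. For $0<\gamma<1$ we show that existence fails in open regions above the hyperbola. In particular, $(-\Delta)^{\gamma/2}u=|x|^au^p$ has a positive radial solution for some $p$ if and only if $-\gamma<a<\gamma(n-1)/(1-\gamma)$. When $a$ exceeds an explicit bound, it has no positive solution, radial or not, for any $p$.
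\end{abstract}

{\small\noindent{\bf Keywords:} Degree theory; H\'enon--Lane--Emden system; Liouville theorem; Pohozaev identity; Riesz potential.\\
{\bf Mathematics Subject Classification:} 35B09; 35B53; 35R11; 45G15; 47H11.}

\section{Introduction}

This paper studies positive entire solutions of
\begin{equation}\label{general}
(-\Delta)^{\gamma_i/2}u_i=f_i(|x|,u_1,\dots,u_L)\quad\text{in }\R^n\setminus\{0\},\qquad i=1,\dots,L,
\end{equation}
with real orders $\gamma_i\in(0,n)$. For even integer orders, Villavert \cite[Theorem 1]{V}, building on Li \cite{Li}, showed that a non-degenerate system has a positive radial entire solution if its Navier problem has no radial solution on any ball. That proof and its later versions \cite{LV1,LV2} shoot from the origin, so they require ordinary differential equations. Our first result extends the principle to all real orders above one, under weaker hypotheses. We then show that the principle is false below order one.

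The model problems are the weighted Hardy--Littlewood--Sobolev (HLS) equation
\begin{equation}\label{scalar}
(-\Delta)^{\gamma/2}u=|x|^au^p
\end{equation}
and the weighted HLS system
\begin{equation}\label{system}
(-\Delta)^{\gamma/2}u=|x|^av^q,\qquad(-\Delta)^{\gamma/2}v=|x|^bu^p,
\end{equation}
where $0<\gamma<n$, $a,b\in\R$ and $p,q>0$. In the notation of \cite{V}, $a=-\sigma_1$ and $b=-\sigma_2$. The system is {\bf subcritical}, {\bf critical} or {\bf supercritical} according as
\begin{equation}\label{N0}
N_0:=\frac{n+a}{q+1}+\frac{n+b}{p+1}-(n-\gamma)
\end{equation}
is positive, zero or negative.

The subcritical case has recently been settled. Non-existence was proved for $\gamma=2$ in \cite{OAI}, and for other orders by Mei and Wei \cite{MW}, Li, Lu and Zhang \cite{LLZ}, Le \cite{Le}, and Hu, Long and Zou \cite{HLZ}. When $N_0\le0$, existence is known for $\gamma=2$ \cite{SZ,BG}, for even $\gamma$ and $a,b>-2$ \cite{V}, and for \eqref{scalar} with even $\gamma$ and $a>-\gamma$ \cite{NY}. For $0<\gamma<2$, supercritical solutions were constructed without weights in \cite{ACGW,CGH}, and for \eqref{scalar} in the Joseph--Lundgren range in \cite{HIK}.

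The closest work is \cite{LLZ}, which treats $0<\gamma<2$ and proves existence when $N_0\le0$ and $\frac1{p+1}+\frac1{q+1}>1-\gamma$. For $\gamma<1$, the weight
\begin{equation}\label{astar}
a_*=\frac{\gamma(n-1)}{1-\gamma}
\end{equation}
appears in the work of Barrios and Quaas \cite{BQ}, who found radial solutions of the critical equation \eqref{scalar} for $0<a<a_*$. It is shown in \cite{LLZ} that there is no solution at the critical exponent when $a=b\ge a_*$ and $p=q$, and a further family of critical examples is given there in dimension two. All of these examples lie on the hyperbola $N_0=0$. We know of no earlier non-existence result for unrestricted positive solutions, or for radial ones, with $a,b>-\gamma$ and $N_0<0$.

We complete the existence theory for $\gamma\ge1$, and for all orders when $a,b\le0$. For $\gamma<1$ we prove that a weight $a\ge a_*$ excludes radial solutions for \emph{every} exponent. We then remove the symmetry assumption in the scalar case, with the sharp constant $a_*$ for small orders and with a larger explicit constant for all $\gamma<1$.

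Section \ref{sec2} states the results. Section \ref{sec3} proves the general existence theorem by degree theory, with the radius of the ball as parameter. Section \ref{sec4} contains the remaining proofs, which rest on a Pohozaev identity for the singular vector fields $|x|^{-\kappa}x$.

\section{Preliminaries and Main Results}\label{sec2}

Throughout, $n\ge3$, $\R_+=[0,\infty)$, $B_R=B_R(0)$, and $|w|=\sum|w_i|$ for $w\in\R^L$. Let $G(x)=c_{n,\gamma}|x|^{\gamma-n}$ be the Riesz kernel, with Fourier transform $|\xi|^{-\gamma}$, and put $I_\gamma h=G*h$. A \emph{positive solution} of \eqref{system} is a pair of positive continuous functions on $\R^n$ with
\[
u=I_\gamma(|x|^av^q),\qquad v=I_\gamma(|x|^bu^p)
\]
at every point, and similarly for \eqref{scalar}. Nothing is assumed at infinity. Such solutions are smooth away from the origin by the usual bootstrap. For $0<\gamma<2$, $a,b>-\gamma$ and $pq>1$, they are exactly the positive classical solutions \cite[Section 2]{LLZ}.

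A positive solution can exist only if
\begin{equation}\label{nec}
a,b>-\gamma\quad\text{and}\quad pq>1.
\end{equation}
The first condition follows from $u(0),v(0)<\infty$. For the second, the minima $m_u,m_v$ of $u,v$ on $\overline{B_R}$ satisfy $m_u\ge cR^{\gamma+a}m_v^q$ and $m_v\ge cR^{\gamma+b}m_u^p$. Hence $m_u^{1-pq}\to\infty$ as $R\to\infty$, while $m_u\le u(0)$. We put
\[
D=1-\gamma-\frac1{p+1}-\frac1{q+1}
\]
and quote two results.

\begin{known}[{\cite[Theorem 1.2]{LLZ} for $\gamma<2$, \cite[Theorem 1.5]{Le} for $\gamma>1$}]\label{A}
If \eqref{nec} holds and $N_0>0$, then \eqref{system} has no positive solution.
\end{known}

\begin{known}[{\cite[Theorems 1.3 and 1.4(i)]{LLZ}}]\label{B}
If $0<\gamma<2$, \eqref{nec} holds, $N_0\le0$ and $D<0$, then \eqref{system} has a positive solution.
\end{known}

For \eqref{general} we assume that $(f_1,\dots,f_L):(0,\infty)\times\R^L_+\to\R^L_+$ is continuous and that
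\begin{equation}\label{F}
\int_0^1r^{\gamma_i-1}\sup_{|w|\le M}f_i(r,w)\,dr<\infty\qquad\text{for all $i$ and all $M>0$.}
\end{equation}
Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$, and let $\chi_R(x)=\chi(|x|/R)$. The problem on the ball is
\begin{equation}\label{ball}
u_i=T_i^Rf_i(|x|,u)\quad\text{in }\overline{B_R},\qquad T_i^Rh=I_{\gamma_i}(\chi_Rh).
\end{equation}
If all $\gamma_i=2$, we also allow $T_i^R$ to be the Dirichlet Green operator of $B_R$, extended by zero. Two optional conditions control positivity and decay.
\begin{enumerate}[(N1)]
\item For every non-zero $v\in\partial\R^L_+$ and every $r>0$, $\sum_{j:\,v_j=0}f_j(r,v)>0$.
\item For every non-zero $v\in\R_+^L$ there is $\delta>0$ with $\int_1^\infty\inf_{|w-v|<\delta}\sum_ir^{\gamma_i-1}f_i(r,w)\,dr=\infty$.
\end{enumerate}

\begin{theorem}\label{t1}
Assume \eqref{F} and one of the following:
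\begin{enumerate}[\rm(H1)]
\item $\gamma_i>1$ for all $i$;
\item each $f_i(r,w)$ is non-increasing in $r$ and non-decreasing in each component of $w$.
\end{enumerate}
Let $m>0$, and suppose that for every $R>0$ problem \eqref{ball} has no continuous radial solution $u\ge0$ with $|u(0)|=m$. Then there are $\lambda\in\R^L_+$ and a bounded continuous radial function $u\ge0$ such that
\[
u_i=\lambda_i+I_{\gamma_i}f_i(|x|,u)\ \text{ in }\R^n,\qquad|u(0)|=m,\qquad\lim_{|x|\to\infty}u(x)=\lambda.
\]
Under {\rm(N1)}, every component of $u$ is positive, and it suffices to exclude solutions of \eqref{ball} that are positive in $B_R$. Under {\rm(N2)}, $\lambda=0$.
\end{theorem}

\begin{remark}
In \cite{V} the poly-harmonic system is reduced to a second-order one. The existence assertion of \cite[Theorem 1]{V} thus corresponds to $\gamma_i=2$ with the Dirichlet operator. Condition \eqref{F} is implicit there, since the initial value problem must be solvable at $r=0$. Our (N1) is weaker than non-degeneracy condition (i) of \cite{V}, and neither condition (ii) nor Lipschitz continuity is needed for existence. Decay is obtained from the integral condition (N2).
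\end{remark}

\begin{theorem}\label{t2}
Let $0<\gamma<n$, $a,b>-\gamma$ and $N_0\le0$. If $\gamma>1$, or if $a,b\le0$, then \eqref{system} has a bounded positive radial solution that tends to zero at infinity. If $a=b$ and $p=q$, the same holds for \eqref{scalar}.
\end{theorem}

For $\gamma=2k$ this enlarges the range $\sigma_i<2$ of \cite{V} to the optimal range $\sigma_i<2k$. Below order one some restriction on the weights is necessary.

\begin{theorem}\label{t3}
Let $0<\gamma<1$, and label the equations so that $a\le b$. If
\begin{equation}\label{cond}
(1-\gamma)a+\frac{b-a}{p+1}\ge\gamma(n-1),
\end{equation}
then \eqref{system} has no positive radial solution. In particular, if $a,b\ge a_*$, there is none for any $p,q>0$.
\end{theorem}

\begin{theorem}\label{t4}
Let $0<\gamma<1$, $a\ge a_*$ and $p>0$. Equation \eqref{scalar} has no positive solution, radial or not, in each of the following cases:
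\begin{enumerate}[\rm(i)]
\item $a_*\le2-\gamma$, which holds for example when $\gamma\le2/(n+2)$;
\item $a_*>2-\gamma$ and $\displaystyle p+1\le\frac2{1-\gamma}\cdot\frac{a-2+\gamma}{a_*-2+\gamma}$;
\item $\displaystyle n+a\ge\frac{2(2-\gamma)(n-\gamma)}{(1-\gamma)^2}$.
\end{enumerate}
The same is true of \eqref{system} with $a=b$ and $p=q$.
\end{theorem}

Cases (i) and (iii) place no restriction on $p$. The critical exponent satisfies $p+1=\frac2{1-\gamma}\cdot\frac{n+a}{n+a_*}$, so the range in (ii) contains it, and extends beyond it when $a>a_*$.

\begin{corollary}\label{c1}
Let $1\le\gamma<n$, or let $0<\gamma<1$ and $a,b\le0$. Then \eqref{system} has a positive solution if and only if $a,b>-\gamma$ and $N_0\le0$.
\end{corollary}

\begin{corollary}\label{c2}
Let $0<\gamma<1$.
\begin{enumerate}[\rm(a)]
\item Suppose $a,b>-\gamma$ and $N_0=0$. Then \eqref{system} has a positive solution if $D<0$, and has no positive radial solution if $D\ge0$.
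\item Equation \eqref{scalar} has a positive radial solution for some $p>0$ if and only if $-\gamma<a<a_*$. If $a_*\le2-\gamma$, the word ``radial'' may be omitted.
\end{enumerate}
\end{corollary}

\begin{remark}
The construction behind Theorem \ref{B} is radial, so (a) decides the radial problem on the whole hyperbola. Our results for $\gamma<1$ remain incomplete in two ways. We do not decide existence when $N_0<0$, $D\ge0$, $\max\{a,b\}>0$ and \eqref{cond} fails. We also do not know whether Theorem \ref{t3} holds without symmetry outside the cases of Theorem \ref{t4}.
\end{remark}

\section{Proof of Theorem \ref{t1}}\label{sec3}

The mean of $G(x-y)$ over $|x|=r$, $|y|=\rho$ is symmetric in $r,\rho$. For $r<\rho$ it equals
\begin{equation}\label{mean}
\overline G(r,\rho)=c_{n,\gamma}\,\rho^{\gamma-n}\Phi(r^2/\rho^2),\qquad\Phi(z)={}_2F_1\Big(\frac{n-\gamma}2,1-\frac\gamma2;\frac n2;z\Big).
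\end{equation}
If $\gamma>1$, then $\Phi$ is bounded, so $\overline G(r,\rho)\le C\overline G(0,\rho)$. The Riesz potential of a non-negative radially non-increasing function is again non-increasing. Finally, on radial functions the Dirichlet operator is
\[
T^Rh(r)=\frac1{n-2}\int_0^R\big(\max\{r,\rho\}^{2-n}-R^{2-n}\big)_+h(\rho)\rho^{n-1}\,d\rho.
\]
Hence there is $C_0$, independent of $R$, with
\begin{equation}\label{sup}
\|T_i^Rh\|_\infty\le C_0T_i^Rh(0),\qquad\|I_{\gamma_i}h\|_\infty\le C_0I_{\gamma_i}h(0)
\end{equation}
for all radial $h\ge0$ under (H1), and for all non-increasing radial $h\ge0$ under (H2).

\medskip\noindent{\bf Step 1: continuation in the radius.}
Fix $R_1>0$ and put $M=(C_0+1)m$. Let $\mathcal X$ be the closed convex set of radial $u\in C(\overline{B_{R_1}};\R_+^L)$ with $|u|\le M$. Under (H2) we also require each component to be non-increasing. For $0\le R\le R_1$ and $u\in\mathcal X$, let $V_i=T_i^Rf_i(\cdot,u)$, with $T_i^0=0$, and define
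\[
\Sigma(R,u)=|V(0)|,\qquad\mathcal T(R,u)=\frac{(m-\Sigma)_+}L(1,\dots,1)+\frac m{\max\{m,\Sigma\}}V.
\]
Then $|\mathcal T(R,u)(0)|=m$, and $\mathcal T(R,u)\in\mathcal X$ by \eqref{sup}.

The map $\mathcal T$ is continuous and compact. Indeed, by \eqref{F} and \eqref{sup}, the part of the source in $B_\delta$ contributes uniformly little when $\delta$ is small. The remaining part is bounded, so its potentials are equicontinuous and depend continuously on $(R,u)$.

A fixed point with $\Sigma=m$ would solve \eqref{ball} with $|u(0)|=m$. So there is no fixed point on the relative boundary of the open set $\{\Sigma<m\}\subset[0,R_1]\times\mathcal X$. At $R=0$ the slice of this set is $\mathcal X$ and $\mathcal T$ is constant, so the fixed point index is $1$. By homotopy invariance \cite[\S11]{Am}, there is a fixed point with $\Sigma<m$ at $R=R_1$. Thus for every $R>0$ we have a constant $\lambda^R>0$ and a function $u^R$ with
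\[
u_i^R=\lambda^R+T_i^Rh_i^R,\qquad h_i^R=f_i(\cdot,u^R),\qquad|u^R(0)|=m,\qquad|u^R|\le M\ \text{ in }\overline{B_R}.
\]

\noindent{\bf Step 2: the limit $R\to\infty$.}
For fixed $\rho\le R/2$ write $u_i^R=T_i^R(h_i^R1_{B_\rho})+w$. Then $w\ge0$ and $w(0)\le m$, and the form of the kernel gives
\[
|w(x)-w(0)|\le Cm|x|/\rho\qquad(|x|\le\rho/2).
\]
On $B_\rho$ the first term equals $I_{\gamma_i}(h_i^R1_{B_\rho})$, up to a constant $O(R^{2-n})$ in the Dirichlet case. As $\rho$ is arbitrary, the $u^R$ are locally equicontinuous. A sequence of them converges locally uniformly to some $u$ with $|u(0)|=m$ and $|u|\le M$.

Put $h_i=f_i(\cdot,u)$. The function $u_i-I_{\gamma_i}(h_i1_{B_\rho})$ is non-negative on $B_{\rho/2}$, and there it differs from its value at $0$ by at most $Cm|x|/\rho$. Letting $\rho\to\infty$, we find that $u_i-I_{\gamma_i}h_i$ is a constant $\lambda_i\ge0$.

\medskip\noindent{\bf Step 3: decay and positivity.}
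The potential of $h_i1_{B_\rho}$ vanishes at infinity. The potential of $h_i1_{\R^n\setminus B_\rho}$ tends to zero uniformly as $\rho\to\infty$. Under (H1) this follows from \eqref{sup}. Under (H2), apply \eqref{sup} to $\min\{h_i,h_i(\rho)\}$. Therefore $u\to\lambda$. If $\lambda\ne0$, then (N2) contradicts $\sum_iI_{\gamma_i}h_i(0)\le m$.

Each component $u_j$ is either positive everywhere, or vanishes identically together with $h_j$. If the second case occurs, (N1) fails at $v=u(r)$. The same argument applies in $B_R$ to non-zero solutions of \eqref{ball}, using small $r$. \qed

\section{The Remaining Proofs}\label{sec4}

In this section $a,b>-\gamma$ and $I=I_\gamma$. We write $r=|x|$, $\rho=|y|$, $\hat x=x/r$ and $\nu=(n-\gamma)/2$. A bar denotes the mean over spheres about the origin. For a kernel $\M$ we abbreviate $\iint\M(x,y)f(x)g(y)\,dx\,dy$ to $\iint\M fg$.

\subsection{Non-existence on balls and proof of Theorem \ref{t2}}

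For a smooth function $\phi$ on $(0,\infty)$, put $X(x)=\phi(r)x$ and
\begin{gather*}
\alpha_\phi=\frac{(n+a)\phi+r\phi'}{q+1},\qquad\beta_\phi=\frac{(n+b)\phi+r\phi'}{p+1},\\
\M_\phi(x,y)=\big(\alpha_\phi(r)+\beta_\phi(\rho)\big)G(x-y)+\big(X(x)-X(y)\big)\cdot\nabla G(x-y).
\end{gather*}
Identities of the following type appear in \cite{DFW,OAI,MW,LLZ}.

\begin{lemma}\label{poh}
Let $R\in(0,\infty]$, with $\chi_\infty=1$. Let $u=If$ and $v=Ig$ be positive and continuous, where $f=\chi_R|x|^av^q$ and $g=\chi_R|x|^bu^p$. For $\phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{pohid}
\iint\M_\phi fg=-\int\phi\,(x\cdot\nabla\chi_R)\Big(\frac{|x|^av^{q+1}}{q+1}+\frac{|x|^bu^{p+1}}{p+1}\Big)dx.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{transport}
\int\big(fX\cdot\nabla Ig+gX\cdot\nabla If\big)=\iint\big(X(x)-X(y)\big)\cdot\nabla G(x-y)\,fg.
\end{equation}
This is clear with $G$ replaced by $G_\epsilon=c_{n,\gamma}(|x|^2+\epsilon^2)^{-\nu}$. The left side converges as $\epsilon\to0$ because $f,g$ are smooth near $\operatorname{supp}X$. On the right, the kernel is bounded by $CG$ and vanishes unless $x$ or $y$ lies in $\operatorname{supp}X$, so dominated convergence applies. Now integrate by parts on the left, and use $\int\alpha_\phi fv=\iint\alpha_\phi(r)Gfg$ and its analogue for $\beta_\phi gu$.
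\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Conditions \eqref{F}, (N1) and (N2) hold because $a,b>-\gamma$, and either (H1) or (H2) holds by assumption. Suppose \eqref{ball} has a positive solution, and extend it to $\R^n$ by the same formula. Apply \eqref{pohid} with $\phi=(1-\chi_\epsilon)\chi_{2R}$. The fields $X$ are uniformly Lipschitz and $\iint Gfg<\infty$, so we may let $\epsilon\to0$. Since $\M_1=N_0G$, we obtain $N_0\iint Gfg>0$, a contradiction. Theorem \ref{t1} now applies, with $L=2$ for the system and $L=1$ for the equation.
\end{proof}

The non-existence argument on balls works for every $\gamma$. Theorem \ref{t3} therefore shows that Theorem \ref{t1} is false for each $\gamma<1$ if (H2) is dropped.

\subsection{Three properties of the kernel}

From now on $0<\gamma<1$. For $\kappa>0$, let $\K$ denote $\M_\phi$ with $\phi=r^{-\kappa}$. Then $\alpha_\phi=Ar^{-\kappa}$ and $\beta_\phi=Br^{-\kappa}$, where
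\[
A=\frac{n+a-\kappa}{q+1},\qquad B=\frac{n+b-\kappa}{p+1}.
\]
We also put
\[
N(\kappa):=A+B+(1-\gamma)\kappa-(n-\gamma)=N_0+D\kappa.
\]

\begin{lemma}\label{rad}
For $r,\rho$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{diag}
\overline{\M_\phi}(r,\rho)=\big(N_0\phi(r)-Dr\phi'(r)\big)\overline G(r,\rho)+O(1).
\end{equation}
If $2\le\kappa\le n+\min\{a,b\}$ and $N(\kappa)\ge0$, then $\overline\K(r,\rho)>0$ for all $r\ne\rho$.
\end{lemma}

\begin{proof}
By symmetry we may take $r<\rho$. Put $z=r^2/\rho^2$. Euler's transformation gives
\[
\Phi=(1-z)^{\gamma-1}\Phi_1,\qquad\Phi_1={}_2F_1\Big(\frac\gamma2,\frac{n+\gamma}2-1;\frac n2;z\Big).
\]
The function $\Phi_1$ is positive and bounded on $[0,1)$, and $0<\Phi_1'\le C(1-z)^{-\gamma}$. So $\Psi=(1-z)\Phi_1'/\Phi_1$ is positive, and $\Psi\Phi$ and $(1-z)\Phi$ are bounded. Differentiating \eqref{mean} gives
\[
\overline{\M_\phi}=\Big[\alpha_\phi(r)+\beta_\phi(\rho)-(n-\gamma)\phi(\rho)+2r^2\frac{\phi(r)-\phi(\rho)}{\rho^2-r^2}(1-\gamma+\Psi)\Big]\overline G.
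\]
Taylor's formula now yields \eqref{diag}. For $\phi=r^{-\kappa}$ with $\kappa\ge2$, convexity gives
\[
2r^2\frac{\phi(r)-\phi(\rho)}{\rho^2-r^2}=2\rho^{-\kappa}\frac{z^{-\kappa/2}-1}{z^{-1}-1}\ge\kappa\rho^{-\kappa}.
\]
Since $A,B\ge0$ and $\Psi>0$, we conclude that $\overline\K>N(\kappa)\rho^{-\kappa}\overline G$.
\end{proof}

The second property concerns the matrix kernel
\[
S(w)=\Big[(n-\gamma)\frac{w\otimes w}{|w|^2}-(1-\gamma)\mathrm{Id}\Big]G(w)=-w\otimes\nabla G(w)-(1-\gamma)G(w)\,\mathrm{Id}.
\]
Its Fourier transform is $\gamma|\xi|^{-\gamma}(\mathrm{Id}-\xi\otimes\xi/|\xi|^2)\ge0$. Hence the scalar kernel
\[
\mathcal S(x,y)=\hat x\cdot S(x-y)\hat y
\]
is positive semidefinite on compactly supported complex functions $h$ with $\iint G|h||h|<\infty$. So are $G$ and $(\hat x\cdot\hat y)G$.

For the third property, let $\sigma=(n+\gamma-2)/2$, so that $2\sigma<n-1$. Let $\mathcal A$ be the operator on $\mathbb S^{n-1}$ with kernel $c|\omega-\omega'|^{-2\sigma}$, normalized by $\mathcal A1=1$. It acts on functions on $\R^n$ sphere by sphere. Put
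\[
P(x,y)=\frac{|r^2-\rho^2|}{|x-y|^2},\qquad\mathcal J(x,y)=\frac\nu{1-\gamma}\big(1-P^{\gamma-1}\big)G(x-y).
\]

\begin{lemma}\label{conf}
For $r\ne\rho$ we have $\mathcal A_xG(x-y)=P^{\gamma-1}G(x-y)$. Consequently, if $u=If$ and $f=|x|^au^p$, then for every $r>0$,
\begin{equation}\label{markov}
\int_{|x|=r}f(x)\int\mathcal J(x,y)f(y)\,dy\,dS(x)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We use the conformal covariance of Riesz kernels on the sphere, as in \cite{Lieb}. Fix $r$ and $y$, and let $\zeta=\min\{r/\rho,\rho/r\}\hat y$. As a function of $\omega=\hat x$, we have $P=(1-|\zeta|^2)/|\omega-\zeta|^2$, and $G$ is a constant multiple of $P^\nu$.

There is a M\"obius map $\tau$ of the sphere with Jacobian $P^{n-1}$ and
\[
|\tau\omega-\tau\omega'|^2=P(\omega)P(\omega')|\omega-\omega'|^2.
\]
Changing variables by $\tau$ in $\mathcal A1=1$ gives $\mathcal A(P^{n-1-\sigma})=P^\sigma$. Since $n-1-\sigma=\nu$ and $\sigma-\nu=\gamma-1$, the first claim follows.

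The inner integral in \eqref{markov} is therefore a positive multiple of $u-\mathcal Au$. The kernel of $\mathcal A$ is positive and symmetric, and $(f(x)-f(x'))(u(x)-u(x'))\ge0$ when $|x|=|x'|$. This proves \eqref{markov}.
\end{proof}

\subsection{The singular multiplier and proof of Theorem \ref{t3}}

Let $(u,v)$ be a positive solution of \eqref{system}, and put
\[
f=|x|^av^q,\quad g=|x|^bu^p,\quad f_R=\chi_Rf,\quad g_R=\chi_Rg,\quad\K'=\K-(r^{-\kappa}+\rho^{-\kappa})\mathcal J.
\]
By the \emph{scalar case} we mean $a=b$, $p=q$ and $u=v$.

\begin{lemma}\label{loc}
Let $D\ge0$ and $n-\gamma<\kappa\le n+\min\{a,b\}$. If $(u,v)$ is radial, or in the scalar case,
\[
\limsup_{R\to\infty}\iint\K f_Rg_R\le0.
\]
In the scalar case the same holds with $\K'$ in place of $\K$. All these integrals converge absolutely.
\end{lemma}

\begin{proof}
Let $\phi=\chi_R^2r^{-\kappa}$ with $R\ge1$.

\medskip\noindent{\bf Step 1: the origin.}
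Apply Lemma \ref{poh}, for the untruncated system, to $\phi_\epsilon=(1-\chi_\epsilon)\phi$. We have $\alpha_{\phi_\epsilon}\ge(1-\chi_\epsilon)\alpha_\phi$. Moreover $\alpha_\phi fv$ is integrable, because either $\kappa<n+a$ or $A=0$. The same holds for $\beta_\phi$.

For $r\le\rho$, the gradient term in $\M_{\phi_\epsilon}$ is bounded by $Cr^{1-\kappa}\rho^{-1}G\,1_{\{r\le R\}}$, uniformly in $\epsilon$. This bound is integrable against $f(x)g(y)$. Indeed, $f\le Cr^a$ and $g\le C\rho^b$ on $B_{2R}$, and
\[
\int_{|x|<\rho}r^{a+1-\kappa}G(x-y)\,dx=C\rho^{a+1-\kappa+\gamma},\qquad a+b+\gamma-\kappa>-n.
\]
The region $\rho>2R$ is controlled by $v(0)<\infty$. The case $r>\rho$ is symmetric. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{origin}
\iint\M_\phi fg\le0.
\end{equation}

Next, $|\mathcal J|\le C(r/\rho)G$ for $r\le\rho/2$, and $\overline{|\mathcal J|}\le C\overline G$ by Lemma \ref{conf}. So the same estimates give absolute convergence of all the integrals in the statement. In the scalar case, \eqref{markov} shows that \eqref{origin} remains true with $\M_\phi$ replaced by $\M_\phi-(\phi(r)+\phi(\rho))\mathcal J$.

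\medskip\noindent{\bf Step 2: separated radii.}
Let
\[
\mathcal E=\M_\phi-\chi_R(x)\chi_R(y)\K,\qquad\Omega=\{R/4\le|x|\le2R\}.
\]
By \eqref{origin}, it suffices to prove $\iint\mathcal Efg\ge-o(1)$ as $R\to\infty$. By homogeneity, pointwise bounds on $\mathcal E$ need only be checked for $R=1$.

The kernel $\mathcal E$ vanishes if $r,\rho\le R/2$ or $r,\rho\ge R$. Any other pair outside $\Omega\times\Omega$ with $r\le\rho$ has $r\le R$ and $\rho\ge\max\{2r,R/2\}$. For such pairs,
\begin{equation}\label{far}
\mathcal E\ge-CR^{-1}r^{1-\kappa}\rho^{\gamma-n}.
\end{equation}
Indeed, the only term not bounded in absolute value by this quantity is $(1-\chi_R(y))Ar^{-\kappa}G$, for $r<R/4$, and it is non-negative.

Since $n-\gamma<\kappa\le n+a$ and $u(0)<\infty$, the quantity $R^{-1}\int_{B_R}r^{1-\kappa}f$ is bounded. Also $\int_{\rho\ge R/2}\rho^{\gamma-n}g\to0$. Thus these pairs contribute at least $-o(1)$, and so do those with $r>\rho$.

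\medskip\noindent{\bf Step 3: the shell.}
Finiteness of $u(0)$ and $v(0)$ gives $\int_\Omega(f+g)=o(R^{n-\gamma})$. Put
\[
\psi=\big(-r^{1-\kappa}\partial_r(\chi_R^2)\big)^{1/2}.
\]
This function is supported in $R/2\le r\le R$. It is Lipschitz, being the square root of a smooth non-negative function of compact support.

In the radial case, \eqref{diag} gives, on $\Omega\times\Omega$,
\[
\overline{\mathcal E}=D\psi(r)^2\overline G+O(R^{\gamma-n-\kappa}).
\]
The shell therefore contributes at least $-o(R^{n-\gamma-\kappa})$, as required.

In the scalar case, use
\[
\nabla X=\chi_R^2\nabla(r^{-\kappa}x)-\psi^2\hat x\otimes\hat x,\qquad\alpha_\phi=\chi_R^2Ar^{-\kappa}-\frac{\psi^2}{p+1}.
\]
Taylor's formula gives, on $\Omega\times\Omega$,
\begin{equation}\label{near}
\mathcal E=\psi(x)\psi(y)\big[\mathcal S+D(\hat x\cdot\hat y)G\big]+O\big(R^{-\kappa-1}|x-y|G\big).
\end{equation}
The first term is positive semidefinite.

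To estimate the error, take $x\in\Omega$ and $\delta\le R/8$, and put $m=\delta^{\gamma-n}\int_{B_\delta(x)}f$. Then $u\ge cm$ on $B_\delta(x)$, so $m\ge cR^a\delta^\gamma m^p$. Since $D\ge0$, we have $p-1>\gamma$. As $R^{a+\gamma}\ge1$, it follows that
\[
m\le C(R/\delta)^{\gamma/(p-1)},\qquad\frac\gamma{p-1}<1.
\]
Summing over dyadic $\delta$, and using $u(0)<\infty$ where $|x-y|\ge R/8$, we get
\[
\int_\Omega|x-y|G(x-y)f(y)\,dy\le CR.
\]
The error in \eqref{near} thus contributes $O(R^{-\kappa}\int_\Omega f)=o(1)$.

\medskip\noindent{\bf Step 4: the kernel $\K'$.}
Here $\mathcal E$ acquires the additional term
\[
-\big(\chi_R(x)-\chi_R(y)\big)\big(\chi_R(x)r^{-\kappa}-\chi_R(y)\rho^{-\kappa}\big)\mathcal J.
\]
For the pairs of Step 2 it obeys \eqref{far}, because $|\mathcal J|\le C(r/\rho)G$. On $\Omega\times\Omega$, with $R=1$, it is at most
\[
C|r-\rho|^2\big(1+|r-\rho|^{\gamma-1}\big)G\le C|x-y|G
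\]
in absolute value. It is therefore absorbed in the error of \eqref{near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose there is a positive radial solution. By \eqref{nec} and Theorem \ref{A}, $a>-\gamma$ and $N_0\le0$. Take $\kappa=n+a>n-\gamma>2$. Condition \eqref{cond} says that $N(\kappa)\ge0$, and hence $D\ge0$. By Lemma \ref{rad},
\[
\iint\K f_Rg_R=\iint\overline\K f_Rg_R
\]
is positive and non-decreasing in $R$. This contradicts Lemma \ref{loc}.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

For cases (i) and (ii) we treat the non-radial spherical harmonics with the Mellin transform. The multiplier formula below is classical; see \cite{ACD}. It was applied at the critical exponent in \cite{LLZ}. We need it on a line shifted by $\kappa/2$, where the multiplier is no longer real.

\begin{lemma}\label{mellin}
Let $2\le\kappa\le n+2-\gamma$, and let $A$ be a real number with $2A\ge n-\gamma-(1-\gamma)\kappa$. If $h\in C_c^\infty(\R^n\setminus\{0\})$ is real and $\bar h=0$, then
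\[
\int r^{-\kappa}h\,(x\cdot\nabla Ih+A\,Ih)\,dx\ge0.
\]
\end{lemma}

\begin{proof}
By continuity in $(\kappa,A)$ we may assume $\kappa<n+2-\gamma$. Put $s=\gamma/2$ and $z_0=(n-\gamma-\kappa)/2>-1$. The hypothesis on $A$ reads $A-z_0\ge s\kappa$.

Let $Y_\ell$ be a spherical harmonic of degree $\ell$. For $-\ell<\operatorname{Re}z<n-\gamma+\ell$, with the angular integration performed first,
\[
I(r^{-z-\gamma}Y_\ell)=\frac{r^{-z}Y_\ell}{\Lambda_\ell(z)},\qquad\Lambda_\ell(z)=2^\gamma\,\frac{\Gamma(\frac{\ell+z}2+s)}{\Gamma(\frac{\ell+z}2)}\,\frac{\Gamma(\frac{\ell+n-\gamma-z}2+s)}{\Gamma(\frac{\ell+n-\gamma-z}2)}.
\]
Expand $h$ in spherical harmonics and apply Plancherel's theorem in $\log r$. It then suffices to show that
\[
\operatorname{Re}\frac{A-z}{\Lambda_\ell(z)}\ge0\qquad\text{for }\ell\ge1,\quad z=z_0+i\xi,\quad\xi>0.
\]
This follows if $\Lambda_\ell(z)$ has an argument $\vartheta$ with $0\le\vartheta\le\arctan(s\kappa/\xi)$.

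Put $\eta=\xi/2$, $l=(\ell+z_0)/2>0$ and $k(y)=\eta/(y^2+\eta^2)$. Let $\theta(y)$ be a continuous argument of $\Gamma(y+s+i\eta)/\Gamma(y+i\eta)$ for $y>0$. We may take $\vartheta=\theta(l)-\theta(l+\kappa/2)$. The series for the digamma function gives
\[
-\theta'(y)=\sum_{j\ge0}\big(k(y+j)-k(y+j+s)\big)>0.
\]
In particular $\vartheta>0$ and $\theta(l)-\theta(l+1)=\int_l^{l+s}k$.

For $y\ge1$ we telescope, as is done for Mathieu's series. With $w=y+s/2$ and $E(w)=w^2-w+s^2/4+\eta^2$,
\[
k(y)-k(y+s)=\frac{2s\eta w}{(w^2+s^2/4+\eta^2)^2-s^2w^2}\le s\eta\Big(\frac1{E(w)}-\frac1{E(w+1)}\Big).
\]
Also
\[
E(w)-s^2y^2-\eta^2=(1-s)\big((1+s)y^2-y-s/2\big)\ge0.
\]
Thus $-\theta'(y)\le s\,k(sy)$ for $y\ge1$. Since $k$ is decreasing on $\R_+$,
\[
\vartheta\le\int_0^sk(y)\,dy+\int_1^{\kappa/2}s\,k(sy)\,dy=\arctan\frac{s\kappa}\xi.\qedhere
\]
\end{proof}

Suppose now that $u$ is a positive solution of \eqref{scalar} with $a\ge a_*$. By Theorem \ref{A}, $N_0\le0$. Since $N(n+a)=(1-\gamma)(a-a_*)\ge0$, we have $D\ge0$. So Lemma \ref{loc} applies for every $\kappa\in(n-\gamma,n+a]$.

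\medskip\noindent{\bf Cases (i) and (ii).}
Take $\kappa=n+\min\{a_*,2-\gamma\}$. In case (i), $N(\kappa)=2A\ge0$. In case (ii),
\[
N(\kappa)=\frac{2(a-2+\gamma)}{p+1}-(1-\gamma)(a_*-2+\gamma)\ge0.
\]
The form $Q(h)=\iint\K hh$ is rotation invariant, so $Q(h)=Q(\bar h)+Q(h-\bar h)$. For $h\in C_c^\infty(\R^n\setminus\{0\})$, the computation \eqref{transport} gives
\[
Q(h)=2\int r^{-\kappa}h\,(x\cdot\nabla Ih+A\,Ih)\,dx.
\]
Hence $Q(h)\ge Q(\bar h)$ by Lemma \ref{mellin}. Apply this to $h=(1-\chi_\epsilon)f_R$, and let $\epsilon\to0$ using the bounds in Step 1 of Lemma \ref{loc}. We obtain $Q(f_R)\ge Q(\bar f_R)$. By Lemma \ref{rad}, the right side is positive and non-decreasing in $R$. This contradicts Lemma \ref{loc}.

\medskip\noindent{\bf Case (iii).}
Put
\[
c_0=\frac{2-\gamma}{1-\gamma},\qquad\kappa=2\mu=\frac{2c_0(n-\gamma)}{1-\gamma}\le n+a,\qquad t=|\log(r/\rho)|.
\]
We show that $\K'$ lies strictly above a positive semidefinite kernel. The function
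\[
W=P-1+\frac{P^{\gamma-1}-1}{1-\gamma}
\]
is non-negative by convexity of $P^{\gamma-1}$, and $W>P-c_0$. For $r<\rho$ we have
\[
x\cdot\nabla_xG=\nu(P-1)G,\qquad y\cdot\nabla_yG=-\nu(P+1)G.
\]
Since $A\ge0$ and $e^{\kappa t}-1\ge\kappa\sinh t$, it follows that
\begin{align}
\K'&\ge\nu\rho^{-\kappa}\big[(e^{\kappa t}-1)W+2(W-P)\big]G\notag\\
&>2\nu(r\rho)^{-\mu}e^{-\mu t}\big[\mu(P-c_0)\sinh t-c_0\big]G.\label{lower}
\end{align}
By symmetry, \eqref{lower} also holds for $r>\rho$.

Next we use
\begin{gather*}
|x-y|^2=2r\rho(\cosh t-\hat x\cdot\hat y),\\
\big((x-y)\cdot\hat x\big)\big((x-y)\cdot\hat y\big)=r\rho\big[\sinh^2t-(\cosh t-\hat x\cdot\hat y)^2\big].
\end{gather*}
These give $P=\sinh t/(\cosh t-\hat x\cdot\hat y)$ and
\begin{align*}
\mathcal S&=\big[\nu P\sinh t-(1-\gamma)\cosh t-\sigma(\cosh t-\hat x\cdot\hat y)\big]G\\
&\le\big[\nu P\sinh t-(1-\gamma)\cosh t\big]G.
\end{align*}
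Insert this in \eqref{lower}, and use $\mu(1-\gamma)=2\nu c_0$ and $\cosh t\ge1$. We find
\[
\K'>\mathcal D:=2(r\rho)^{-\mu}\Big[\mu e^{-\mu t}\,\mathcal S+\nu c_0\,e^{-\mu t}(\cosh t-\mu\sinh t)\,G\Big].
\]

The even functions $e^{-\mu|t|}$ and $e^{-\mu|t|}(\cosh t-\mu\sinh|t|)$ on $\R$ have Fourier transforms
\[
\frac{2\mu}{\mu^2+\xi^2}\qquad\text{and}\qquad\frac{\xi^2}{(\mu-1)^2+\xi^2}-\frac{\xi^2}{(\mu+1)^2+\xi^2}.
\]
Both are non-negative and integrable. By Fourier inversion, $\iint\mathcal Df_Rf_R$ is a positive superposition of the Hermitian forms of $\mathcal S$ and $G$, evaluated at the functions $r^{-\mu+i\xi}f_R$. These forms converge absolutely, since $a-\mu\ge\mu-n>-(n+\gamma)/2$. Therefore $\iint\mathcal Df_Rf_R\ge0$, and
\[
\iint\K'f_Rf_R\ge\iint(\K'-\mathcal D)f_Rf_R.
\]
The right side is positive and non-decreasing in $R$. This contradicts Lemma \ref{loc}.

\medskip\noindent{\bf The symmetric system.}
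If $a=b$ and $p=q$, every positive solution of \eqref{system} has $u=v$. To see this, note that $w=If_R-v$ is continuous and $\limsup_{|x|\to\infty}w\le0$. Near a positive maximum of $w$ we would have $u>v$, and hence $(-\Delta)^{\gamma/2}w=f_R-g\le0$ there. This contradicts the strong maximum principle. So $w\le0$, and letting $R\to\infty$ gives $u\le v$. The reverse inequality follows by symmetry. \qed

\subsection{Proof of Corollaries \ref{c1} and \ref{c2}}

In Corollary \ref{c1}, necessity follows from \eqref{nec} and Theorem \ref{A}. Sufficiency follows from Theorem \ref{t2}, except when $\gamma=1$. In that case $D<0$ and Theorem \ref{B} applies, since $a,b>-\gamma$ and $N_0\le0$ imply $pq>1$.

In Corollary \ref{c2}(a), existence for $D<0$ is Theorem \ref{B}. If $D\ge0$, then $N(\kappa)=D\kappa\ge0$ for $\kappa=n+\min\{a,b\}$. This is \eqref{cond}, so Theorem \ref{t3} applies.

In (b), radial solutions exist at the critical exponent, by Theorem \ref{t2} if $-\gamma<a\le0$ and by \cite[Theorem 1.3(a)]{BQ} if $0<a<a_*$. The other weights are excluded by \eqref{nec} and Theorem \ref{t3}. When $a_*\le2-\gamma$, Theorem \ref{t4}(i) excludes non-radial solutions as well. \qed

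\end{document}
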